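\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\SOI}{\mathcal{SO}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
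\newtheorem*{note}{Note}
\numberwithin{equation}{subsection}

\title[Root Number Bias]{Root Number Bias for Conjugate Self-Dual Automorphic Representations on $\GL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a CM extension and $N\ge 2$. We determine the average root number of the conjugate symplectic cuspidal automorphic representations of $\GL_N/E$ with regular weight $\lb$ and conductor $\fn$. It is an explicit main term plus an error with a power saving in both $\lb$ and $\fn$. There is no restriction on the parity of $N$, on $\fn$, or on the ramification of $E/F$. We deduce necessary and sufficient conditions for equidistribution. Dalal and Gerbelli-Gauthier had given a sufficient condition for even $N$ and fixed $\fn$; we disprove their conjectured converse and prove a corrected one. For odd $N$ we find a different kind of bias, caused by the non-trivial roots of unity in $E$.

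The main new tool is a twisted test function built from a finite Fourier transform. It leads to closed formulas for the Plancherel mass of the local representations with given conductor and root number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
In a natural family of $L$-functions with root numbers $\pm1$, one expects the two signs to occur equally often unless something local prevents it. For modular newforms of given weight and level, the trace formula confirms this and measures the deviations \cite{Mar18,Mar23}. For Hecke characters of CM fields, the sign can be constant on a family \cite{Roh82}.

Dalal and Gerbelli-Gauthier \cite{DGG24} took up the question on $\GL_N$, with the conductor fixed and the weight moving away from all walls. For self-dual representations they found a necessary and sufficient condition for equidistribution. For conjugate self-dual representations of $\GL_N/E$, they proved equidistribution when $N\ge4$ is even and the conductor exponent at some prime of $E$ ramified over $F$ is odd or exceeds $N$, under mild further conditions on the conductor \cite[Thm.~10.3.2]{DGG24}. They left three problems open: the converse, odd $N$, and varying conductor \cite[Conj.~8.4.3, \S1.2.4]{DGG24}. We solve all three in the conjugate self-dual case.

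\subsection{Results}

\subsubsection{Setup}
Fix a CM extension $E/F$ with quadratic character $\eta$, and identify $E_v=\C$ for each $v\mid\infty$. A \emph{weight} $\lb$ is a choice of $\lb_{v,1}>\dots>\lb_{v,N}$ in $\frac12+\Z$ for each $v\mid\infty$. A \emph{conductor} is an ideal $\fn=\bar\fn$ of $\cO_E$. Let $\AR_N(\lb,\fn)$ be the set of conjugate symplectic cuspidal automorphic representations $\pi$ of $\GL_N(\A_E)$ with conductor $\fn$ and archimedean parameters $\bigoplus_i(z/\bar z)^{\lb_{v,i}}$. (Conjugate orthogonal representations always have root number $1$.) Put
\[
\dim\lb=\prod_{v\mid\infty}\prod_{i<j}\frac{\lb_{v,i}-\lb_{v,j}}{j-i},\qquad
\|\lb\|=\prod_{v\mid\infty}(\lb_{v,1}-\lb_{v,N}),\qquad |\fn|=[\cO_E:\fn].
\]

Let $\Xi$ be the group of roots of unity in $E$. For a finite place $v$ of $F$, let $\ord_v$ be the normalized valuation \emph{of $E$} at a prime above $v$, and set
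\[
k_v=\ord_v\fn,\qquad d_v=\ord_v\mathfrak D_{E/F},\qquad \ell_v(\gamma)=\ord_v(\gamma-1)\quad(\gamma\in\Xi).
\]
A \emph{ramified} place is a finite place of $F$ that ramifies in $E$, and $\fn_\ur$ is the part of $\fn$ away from these places. Let $\om_\lb$ be the central character of $\pi_\infty$. If $N$ is even, then $\om_\lb(\beta)=\om^1_\lb(\beta/\bar\beta)$ for a character $\om^1_\lb$ of the norm-one elements.

Throughout, $\delta>0$ is arbitrarily small, and implied constants may depend on $E$, $N$ and $\delta$.

\subsubsection{Main Theorem}

\begin{thm}[\ref{thm:avg}, \ref{thm:even}, \ref{thm:odd}]\label{thm:main}
Let $N\ge2$. Whenever $\AR_N(\lb,\fn)$ is non-empty,
\[
\frac1{|\AR_N(\lb,\fn)|}\sum_{\pi\in\AR_N(\lb,\fn)}\eps(1/2,\pi)=B(\lb,\fn)+O\bigl(\|\lb\|^{-1}|\fn|^{-1/2+\delta}\bigr),
\]
where $B(\lb,\fn)$ is given in closed form by Definition~\ref{def:M} and Theorem~\ref{thm:mass}. If there is no ramified place, the root number is constant on each family. Otherwise:
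\begin{enumerate}
\item Let $N\ge4$ be even. Then $B(\lb,\fn)\ne0$ if and only if
\begin{itemize}
\item $k_v\in\{0,2,\dots,N\}$ for every ramified $v$, and
\item $\om^1_\lb(\gamma)=1$ for every $\gamma\in\Xi$ with $\gamma\equiv1\pmod{\fn_\ur}$.
\end{itemize}
\item Let $N$ be odd. Then $B(\lb,\fn)\neq0$ for some $\lb$ if and only if there is $\gamma\in\Xi\setminus\{1\}$ such that
\begin{itemize}
\item $k_v-d_v-\ell_v(\gamma)\in\{0,2,\dots,N-1\}$ for every ramified $v$, and
\item $k_v\le N+\ell_v(\gamma)$ for every other finite $v$.
\end{itemize}
If these hold and $\Xi=\{\pm1\}$, then $B(\lb,\fn)\ne0$ for every $\lb$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:even} also covers $N=2$, where split primes of norm $2$ need separate care. Since the error term is uniform, the family may grow in any way:

\begin{cor}\label{cor:seq}
Assume there is a ramified place, and take any sequence of families $\AR_N(\lb,\fn)$ whose sizes tend to infinity. If $N$ is even, the root numbers equidistribute if and only if $B(\lb,\fn)=0$ for all but finitely many terms. If $N\ge3$ is odd, they equidistribute whenever $|\fn|\to\infty$.
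\end{cor}

\subsubsection{Examples}\label{sec:examples}
Take $E=\Q(\sqrt{-7})$. For odd $N$ and $\fn=(\sqrt{-7})^k$, there is a bias exactly when $k\in\{1,3,\dots,N\}$. For $N=3$ we get $|B|=1$ at $k=1$ and $|B|=1/293$ at $k=3$.

For even $N$ and $\fn=7\cO_E$, the family has size $\asymp\dim\lb$ for all large $\|\lb\|$, and
\begin{equation}\label{eq:example}
|B(\lb,\fn)|=\begin{cases} N/\bigl((7^{N/2}-1)^2-N\bigr)&\om^1_\lb(-1)=1,\\ 0&\om^1_\lb(-1)=-1.\end{cases}
\end{equation}
Conjecture 8.4.3 of \cite{DGG24} predicts a bias under the conditions of Theorem~\ref{thm:main}(1) with the modulus $\fn_\ur\mathfrak D_{E/F}$ in place of $\fn_\ur$. The second line of \eqref{eq:example} is therefore a counterexample.

\begin{note}
The example also conflicts with \cite[Cor.~8.4.2]{DGG24}. The discrepancy comes from \cite[Prop.~8.3.1]{DGG24}, whose constraint on a corner matrix entry is valid only at positive level. This does not affect the equidistribution theorem of that paper.
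\end{note}

\subsection{Summary of Argument}
The framework is that of \cite{DGG24}: build twisted test functions that detect conductors and root numbers, transfer them to a unitary group, and apply the stable trace formula.

\smallskip\noindent\underline{Step 1 (\S\ref{sec:test}):} The $N\times(N-1)$ functional equation gives a function with twisted trace $\eps^{N-1}$. This is the construction of \cite[\S\S3--4]{DGG24}; see also \cite{AOY22}. We use the $N\times N$ functional equation to construct a second function, with trace $\eps^N$. For either parity of $N$, one of the two counts representations and the other weights them by their signs. In \cite{DGG24}, the counting function was only shown to exist by a Paley--Wiener theorem.

\smallskip\noindent\underline{Step 2 (\S\ref{sec:central}):} The central values of the transfers are integrals over Hermitian matrices. We evaluate them exactly, in every residue characteristic.

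\smallskip\noindent\underline{Step 3 (\S\ref{sec:noncentral}):} We bound all other orbital integrals uniformly in the conductor.

\smallskip\noindent\underline{Step 4 (\S\S\ref{sec:asymp}--\ref{sec:final}):} We remove non-cuspidal parameters by induction, following \cite{Tai17,DGG24}, and decide when the main term vanishes.

\smallskip
Unlike \cite{DGG24}, we do not weight the averages by Hecke eigenvalues.

\subsection{Conditionality}
Like \cite{DGG24}, we use Mok's endoscopic classification \cite{Mok15}. Its formerly missing inputs are supplied by the preprints \cite{AGIKMS24} and, for the twisted weighted fundamental lemma, \cite{HD26}. We make no other assumption.

\section{Test Functions}\label{sec:test}

\subsection{Local Notions}
In \S\S\ref{sec:test}--\ref{sec:central} we work at one finite place, usually omitted from the notation, and allow $N\ge1$. Unless we say otherwise, $E$ is a field. It has integers $\cO$, prime $\fp=(\varpi)$ and residue cardinality $Q$. For $F$ we write $\cO_F,\fp_F,q$. The groups $\cO$, $\cO_F$ and $K=\GL_N(\cO)$ have volume $1$. Vectors are rows, $e_N=(0,\dots,0,1)$, $g^*=\bar g^{T}$, and $\theta(g)=(g^*)^{-1}$.

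Fix an additive character $\psi$ of $E$ that is trivial on $F$ and has conductor $\cO$. Thus $\psi(\bar x)=\psi(-x)$. Call a representation $\pi$ of $\GL_N(E)$ conjugate symplectic if its parameter admits a non-degenerate conjugate symplectic form. Write $c(\pi)$ for its conductor exponent and $\eps(\pi)=\eps(1/2,\pi,\psi)$. Its central character $\om_\pi$ restricts to $\eta^N$ on $F^\times$.

By \cite[Props.~5.1, 5.2]{GGP12}, $\eps(\pi)=\pm1$, while conjugate orthogonal parameters, including those of the form $\rho\oplus\bar\rho^\vee$, have root number $1$. At an inert place, the unramified quadratic twist of $\pi$ is conjugate orthogonal. Hence
\begin{equation}\label{eq:unrameps}
\eps(\pi)=1\ \text{ at split places},\qquad \eps(\pi)=(-1)^{c(\pi)}\ \text{ at inert places}.
\end{equation}

Let $K_1(k)=\{g\in K: e_Ng\equiv e_N\bmod\fp^k\}$. For irreducible generic $\pi$ of conductor $c$, we have \cite{JPSS81,Ree91}
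\begin{equation}\label{eq:reeder}
\dim\pi^{K_1(k)}=\binom{k-c+N-1}{N-1}\ \text{ if }k\ge c,\qquad \pi^{K_1(k)}=0\ \text{ if }k<c.
\end{equation}

Let $w$ be the antidiagonal matrix of ones. If $\pi$ is generic and conjugate self-dual, then $(A_\pi W)(g)=W(w\theta(g))$ is an involution of its $\psi$-Whittaker model, and $A_\pi\pi(g)=\pi(\theta(g))A_\pi$. For $\tilde f\in C_c^\infty(\GL_N(E))$, the twisted trace is $\tr_{\tilde\pi}\tilde f=\tr(\pi(\tilde f)A_\pi)$.

\subsection{Two Twisted Traces}

\begin{dfn}
For $k\ge0$, put $t_k=\diag(\varpi^{-k},\dots,\varpi^{-k},1)$ and
\begin{align*}
\tilde f^{(N-1)}_k(h)&=\vol(K_1(k))^{-1}\one_{K_1(k)t_k}(h),\\
\tilde f^{(N)}_k(h)&=Q^{kN/2}\,\one_{\varpi^{-k}K}(h)\int_{\cO^N}\psi(-yhy^*)\,dy.
\end{align*}
Also put $D_r(T)=\prod_{i=0}^r(1-(-1)^iT)$.
\end{dfn}

\begin{prop}\label{prop:trace}
Let $\pi$ be irreducible, generic and conjugate symplectic. For $r\in\{N-1,N\}$,
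\[
D_r(T)\sum_{k\ge0}\tr_{\tilde\pi}\bigl(\tilde f^{(r)}_k\bigr)T^k=\eps(\pi)^rT^{c(\pi)}.
\]
\end{prop}

Up to normalization, the case $r=N-1$ is \cite[Thm.~3.5.4, Prop.~4.2.5]{DGG24}. We prove both cases at once by the symmetric polynomial method of \cite{JPSS81}. For the relation between newforms and the $K$-module $\mathcal S_k$ below, compare \cite{Hum}.

\begin{proof}
Write $c=c(\pi)$ and $A=A_\pi$.

\smallskip\noindent\underline{Operators.} For $r=N-1$, let $V_k=\pi^{K_1(k)}$ and $J_k=\pi(t_k)A$. Since $t_k\theta(K_1(k))t_k^{-1}=K_1(k)$, the operator $J_k$ preserves $V_k$.

For $r=N$, let $\mathcal S_k$ be the space of functions on $E^N$ supported in $\cO^N$ and invariant under $\fp^k\cO^N$. The group $K$ acts by $\rho(h)\Phi(y)=\Phi(yh)$. Define
\[
\mathcal F\Phi(y)=\int_{E^N}\Phi(u)\psi(uy^*)\,du,\qquad \mathcal F_k\Phi(y)=Q^{kN/2}\mathcal F\Phi(\varpi^{-k}y).
\]
Then $\mathcal F_k$ is a unitary operator on $\mathcal S_k$, and $\mathcal F_k\rho(h)=\rho(\theta(h))\mathcal F_k$. Its kernel is $Q^{kN/2}\psi(-\varpi^{-k}yu^*)$, so $\tr(\rho(h)\mathcal F_k)=\tilde f_k^{(N)}(\varpi^{-k}h)$ for $h\in K$. Let
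\[
V_k=(\pi\otimes\mathcal S_k)^K,\qquad J_k=\om_\pi(\varpi^{-k})\,A\otimes\mathcal F_k.
\]
The $K$-orbits on $(\cO/\fp^k)^N$ have stabilizers $K_1(0),\dots,K_1(k)$, so $V_k\cong\bigoplus_{i\le k}\pi^{K_1(i)}$. In both cases we get
\begin{equation}\label{eq:VJ}
\tr_{\tilde\pi}\tilde f^{(r)}_k=\tr(J_k\mid V_k).
\end{equation}
By \eqref{eq:reeder}, $V_k=0$ for $k<c$, and $\dim V_k=\binom{k-c+r}{r}$ for $k\ge c$. Assume $k\ge c$.

\smallskip\noindent\underline{Power series.} We attach to $u\in V_k$ a function $\varphi_u$ on $\GL_r(E)$. If $r=N-1$, then $u$ is a Whittaker function and $\varphi_u(g)=u(\diag(g,1))$. If $r=N$, then $u$ is a map from $E^N$ to the Whittaker model and $\varphi_u(g)=u(e_Ng)(g)|\det g|^{1/2}$.

In both cases $\varphi_u$ is a right $\GL_r(\cO)$-invariant $\psi$-Whittaker function, and $\varphi_u(\varpi^\alpha)=0$ unless $\alpha_1\ge\dots\ge\alpha_r\ge0$. Moreover $\varphi_u$ determines $u$, because a Whittaker function of $\pi$ is determined by its restriction to the mirabolic subgroup. (For $r=N$, apply this to $u(ze_N)$ for $z\in E^\times$, and use $K$-equivariance and local constancy.)

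Let $W_x$ be the normalized spherical $\psi^{-1}$-Whittaker function on $\GL_r(E)$ with Satake parameter $x=(x_1,\dots,x_r)$. By Shintani's formula, the Rankin--Selberg integral of $\varphi_uW_x$ is
\[
\sum_\alpha\varphi_u(\varpi^\alpha)\,\delta_B^{-1/2}(\varpi^\alpha)\,s_\alpha(x),
\]
where the $s_\alpha$ are Schur polynomials. Multiply this by $\prod_iL(1/2,\pi\otimes x_i^{\ord\det})^{-1}$. The result is a symmetric power series $P_u(x)$, and $u\mapsto P_u$ is injective.

\smallskip\noindent\underline{The functional equation.} Take $x$ on the unit torus and scale it by $X=Q^{1/2-s}$. By \cite[Thm.~2.7]{JPSS83}, the normalized integrals are Laurent polynomials in $X$ and satisfy the local functional equation. Substitute $g\mapsto\bar g$ on the dual side of that equation. It then says that applying $A$ (if $r=N-1$) or $A\otimes\mathcal F$ (if $r=N$) changes $P_u(x)$ into $\eps(\pi)^r(x_1\cdots x_r)^{-c}P_u(x^{-1})$. A central change of variable in $\GL_r(E)$ shows that the remaining part of $J_k$ multiplies this by $(x_1\cdots x_r)^k$. Comparing powers of $X$, we obtain an identity of polynomials
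\[
P_{J_ku}(x)=\eps(\pi)^r(x_1\cdots x_r)^{k-c}P_u(x^{-1}).
\]
In particular $P_u$ has degree at most $k-c$ in each variable. By dimension, $u\mapsto P_u$ identifies $V_k$ with the span of the $s_\alpha$ with $k-c\ge\alpha_1\ge\dots\ge\alpha_r\ge0$.

\smallskip\noindent\underline{The trace.} Record $\alpha$ by its $r+1$ gaps $(k-c-\alpha_1,\alpha_1-\alpha_2,\dots,\alpha_r)$. Then $\eps(\pi)^{-r}J_k$ permutes the $s_\alpha$ by reversing the gaps. Palindromic $(r+1)$-tuples of non-negative integers, counted by their sum, have generating function $1/D_r(T)$.
\end{proof}

\section{Transfers at Central Elements}\label{sec:central}

\subsection{Endoscopic Input}\label{sec:input}
Let $G=U_N$ be the quasisplit unitary group. Fix a global Hecke character $\chi$ of $E$ with $\chi|_{\A_F^\times}=\eta^N$. For a local or global parameter $\phi$ of $G$, let $\tr_\phi$ be its stable character, and let $\pi_\phi$ be its standard base change twisted by $\chi\circ\det$. Locally, $\phi\mapsto\pi_\phi$ identifies tempered $L$-packets with the set $\mathcal T$ of tempered conjugate symplectic representations. The central character of the packet sends $\beta/\bar\beta$ to $\om_{\pi_\phi}(\beta)\chi(\beta)^{-N}$. We use four known facts, the first two at non-split places.

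\begin{enumerate}
\item[(T1)] \cite[Thm.~3.2.1]{Mok15} Each $\tilde f$ has a transfer $\tilde f^G$ with $\tr_\phi\tilde f^G=\tr_{\tilde\pi_\phi}\tilde f$ for tempered $\phi$ and for localizations of global parameters. For non-generic $\pi$, the operator $A_\pi$ is one of the two involutions intertwining $\pi$ and $\pi\circ\theta$. At almost all places, $\one_K$ transfers to the unit of the spherical Hecke algebra.

\item[(T2)] \cite[Chs.~2--3]{Lab99} For every semisimple $\gamma\in G(F)$,
\[
\SOI_\gamma(\tilde f^G)=C\sum_h e(G_h)\chi(\det h)\int_{\GL_N(E)/G_h(F)}\tilde f(ghg^*)\,dg.
\]
Here $h$ runs over the twisted classes with $h\theta(h)$ conjugate to $\gamma$ in $\GL_N(E)$, the twisted centralizers $G_h$ carry compatible measures, and $e(G_h)$ is the Kottwitz sign. The constant $C$ is non-zero, and $|C|=1$ at almost all places. See also \cite[Cor.~7.1.8, \S8.1]{DGG24}.

\item[(T3)] \cite[Thm.~3]{BP21}, \cite[Thm.~9.1.2]{DGG24} There is a positive measure $\mu$ of full support on $\mathcal T$ with $f(1)=\int\tr_\phi(f)\,d\mu(\pi_\phi)$.

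\item[(T4)] \cite{Art96,Mok15}, \cite[\S3]{Kot88} The tempered stable characters of a test function on a Levi subgroup of $G$ determine its stable orbital integrals at all semisimple elements.
\end{enumerate}

\begin{note}
Mok uses the pinned involution and a conjugation-invariant additive character. Left translation by $\diag(z^{N-1},\dots,z,1)$ with $\bar z=-z$ identifies his Whittaker model with ours. This gives an isomorphism of twisted groups matching the normalized extensions. Our $\tilde f^G$ is the standard base change transfer of $h\mapsto\chi(\det wh)\tilde f(h)$.
\end{note}

Let $\mathcal H_N$ be the set of invertible Hermitian matrices, with invariant measure $d^\times h=|\det h|_F^{-N}dh$. For $\gamma=1$, the sum in (T2) runs over the two orbits in $\mathcal H_N$. The Kottwitz sign is $1$ for odd $N$ and $\eta((-1)^{N/2}\det h)$ for even $N$. So $e(G_h)\chi(\det h)$ is always a fixed sign times $\eta(\det h)$. Apply (T1)--(T3) to $h\mapsto\tilde f(\beta^{-1}h)$, for $\beta\in E^\times$. This gives
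\begin{equation}\label{eq:herm}
\int_{\mathcal T}\om_\pi(\beta)\tr_{\tilde\pi}(\tilde f)\,d\mu(\pi)=C'\int_{\mathcal H_N}\tilde f(\beta^{-1}h)\,\eta(\det h)\,d^\times h,
\end{equation}
with $C'\ne0$ independent of $\tilde f$ and $\beta$. Identities of this kind also appear in \cite{TW24,BP25}.

\subsection{Plancherel Masses}
For $j\in\{0,1\}$, define
\[
Z^j(T,\beta)=\int_{\mathcal T}\eps(\pi)^j\om_\pi(\beta)\,T^{c(\pi)}\,d\mu(\pi).
\]
We allow split places here, and assume that $\beta/\bar\beta$ is a unit. For $a\in F^\times$ we have $Z^j(T,a\beta)=\eta(a)^NZ^j(T,\beta)$. So we may take $\beta$ to be a unit at an unramified place. At a ramified place, we may assume that $\ord\beta$ is odd or $\beta\in1+\varpi\cO_F$. Put
\[
\ell=\ord(\beta/\bar\beta-1)\in[0,\infty],\qquad d=\ord\mathfrak D_{E/F},\qquad n=\lfloor N/2\rfloor,
\]
and let $\psi_\beta$ be the character $a\mapsto\psi(-a/\beta)$ of $F$.

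\begin{thm}\label{thm:mass}
After rescaling $\mu$ by a positive constant, the following hold for $\beta$ as above.
\begin{enumerate}
\item At an unramified place, let $\sigma=1$ if it splits and $\sigma=-1$ if it is inert. Then $Z^1(T,\beta)=Z^0(\sigma T,\beta)$ and
\[
Z^0(T,\beta)=\prod_{i=0}^{N-1}(1-\sigma^iT)\cdot\Bigl(1+(1-\sigma^Nq^{-N})\sum_{k=1}^{\ell}q^{Nk}T^k\Bigr).
\]
\item At a ramified place with $N$ even,
\begin{align*}
Z^0(T,\beta)&=(1-T)(1-T^2)^n\sum_{k\ge0}q^{nk-N\max\{0,\lceil(k-d-\ell)/2\rceil\}}T^k,\\
Z^1(T,\beta)&=(1-T^2)^n.
\end{align*}
\item At a ramified place with $N$ odd,
\begin{align*}
Z^0(T,\beta)&=(1-T)(1-T^2)^n\sum_{2d-1\le k\le\ell-d+1}q^{\lfloor Nk/2\rfloor}T^k,\\
Z^1(T,\beta)&=\eps(1/2,\eta,\psi_\beta)\,q^{(N(d+\ell)-d)/2}\,T^{d+\ell}(1-T^2)^n,
\end{align*}
where the last expression means $0$ if $\ell=\infty$.
\end{enumerate}
\end{thm}

From \S\ref{sec:noncentral} on, $\mu$ is normalized in this way. At unramified places this corresponds to giving a hyperspecial subgroup volume $1$.

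\subsection{Integrals over Hermitian Matrices}
Put
\[
H_N(s)=\int_{\mathcal H_N\cap\varpi^sK}\eta(\det h)\,d^\times h,\qquad H_0(s)=1.
\]
At an inert place, we count the single orbit $\GL_N(\mathbb F_{q^2})/U_N(\mathbb F_q)$ of invertible Hermitian matrices over the residue field. This gives
\begin{equation}\label{eq:Hinert}
H_N(s)=(-1)^{sN}\prod_{i=1}^N\bigl(1+(-q)^{-i}\bigr).
\end{equation}
At a ramified place, $\eta$ has conductor $\fp_F^d$ and is trivial on $\varpi_F=\varpi\bar\varpi$. So $H_N(s)$ depends only on the parity of $s$.

\begin{lem}\label{lem:push}
Let the place be ramified and $s\in\{0,1\}$. The pushforward of the measure $\eta(\det h)d^\times h$ on $\mathcal H_N\cap\varpi^sK$ under $h\mapsto a=h_{11}$ is
\[
d\nu_s(a)=\Bigl(\one_{s=0}\,H_{N-1}(0)\,\eta(a)\one_{\cO_F^\times}(a)+\eta(-1)(1-q^{1-N})H_{N-2}(s)\one_{\fp_F^d}(a)\Bigr)da,
\]
with no second term if $N=1$. Consequently $H_N:=H_N(s)$ is independent of $s$, and it is non-zero exactly when $N$ is even.
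\end{lem}

\begin{proof}
If $a$ is a unit, then $s=0$, and passing to the Schur complement of $a$ gives the first term.

Suppose $a\in\fp_F$. Then the rest of the first row is $\varpi^s$ times a primitive vector, a set of volume $q^{-s(N-1)}(1-q^{1-N})$. By $\GL_{N-1}(\cO)$-invariance we may take it to be $(\varpi^s,0,\dots,0)$. Write $h_{22}=\varpi_F^sb$ with $b\in\cO_F$. The upper left $2\times2$ block lies in $\varpi^s\GL_2(\cO)$ and has determinant $\varpi_F^s(ab-1)$. Its Schur complement ranges freely over $\mathcal H_{N-2}\cap\varpi^s\GL_{N-2}(\cO)$.

The remaining entries of the second row have volume $q^{-s(N-2)}$, and $dh_{22}=q^{-s}db$. The density $|\det h|_F^{-N}$ is $q^{s(2N-2)}$ times the corresponding density for the complement. So the powers of $q^s$ cancel. What remains is
\[
(1-q^{1-N})H_{N-2}(s)\int_{\cO_F}\eta(ab-1)\,db,
\]
and the integral equals $\eta(-1)\one_{\fp_F^d}(a)$.

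Taking total masses gives $H_1(s)=0$ and $H_N(s)=\eta(-1)q^{-d}(1-q^{1-N})H_{N-2}(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mass}}
At a split place, apply Plancherel inversion on $\GL_N(F)$ to the normalized indicator of $K_1(k)$. Its value at $(\beta/\bar\beta)^{-1}$ is $[K:K_1(k)]\one_{k\le\ell}$. Together with \eqref{eq:reeder} and \eqref{eq:unrameps}, this gives (1).

At a non-split place, let $I_k^{(r)}$ be the integral on the right of \eqref{eq:herm} for $\tilde f=\tilde f^{(r)}_k$. By Proposition~\ref{prop:trace},
\[
Z^j(T,\beta)=C'D_r(T)\sum_kI^{(r)}_kT^k\qquad\text{when }r\equiv j\bmod 2.
\]
It suffices to prove the formulas up to one common non-zero scalar. That scalar is then positive, since the lowest coefficient of the claimed $Z^0(T,1)$ is positive.

\smallskip\noindent\underline{The case $r=N-1$.} We have $I_0^{(N-1)}=H_N(\ord\beta)$. For $k\ge1$,
\begin{equation}\label{eq:support}
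K_1(k)t_k=\Bigl\{\begin{pmatrix}a&b\\b'&u\end{pmatrix}: a\in\varpi^{-k}\GL_{N-1}(\cO),\ b,b'\text{ integral},\ u\in1+\fp^k\Bigr\}.
\end{equation}
A Hermitian matrix has its corner entry in $F$. So $I^{(N-1)}_k=0$ if the place is ramified and $\ord\beta$ is odd. Otherwise $\beta$ is a unit. We then translate $u$ by $b^*a^{-1}b\in F\cap\fp^k$ and use $|\det a|_F=Q^{k(N-1)/2}$ to get
\[
I_k^{(N-1)}=(1-Q^{-N})\,Q^{k(N+1)/2}H_{N-1}(-k)\int_{F\cap\beta(1+\fp^k)}\eta(u)\,du.
\]

At an inert place, the last integral is $q^{-k}\one_{k\le\ell}$. By \eqref{eq:Hinert},
\[
I^{(N-1)}_k/H_N(0)=(-1)^{k(N-1)}\bigl(1-(-q)^{-N}\bigr)q^{Nk}\one_{k\le\ell}.
\]
Since $D_{N-1}((-1)^{N-1}T)=D_{N-1}(T)$, this and \eqref{eq:unrameps} give (1).

At a ramified place with $N$ even, $H_{N-1}=0$, so only $I_0^{(N-1)}=H_N$ survives. This gives $Z^1$ in (2), with scalar $H_N$.

At a ramified place with $N$ odd, $I_0^{(N-1)}=0$. If $\ord\beta$ is odd, then $\ell=d-1$ and the claimed sum is empty, as required. If $\beta=1+b\varpi$, then $\ell=d+\ord b$, so $F$ meets $\beta(1+\fp^k)$ exactly when $k\le\ell-d+1$. The intersection is then $1+\fp_F^{\lceil k/2\rceil}$, and the integral is $q^{-\lceil k/2\rceil}\one_{k\ge2d-1}$. This gives $Z^0$ in (3), with scalar $(1-q^{-N})H_{N-1}$.

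\smallskip\noindent\underline{The case $r=N$.} Only ramified places remain. Multiplying $\beta$ by a power of $\varpi_F$ changes none of $I_k^{(N)}$, $\ell$ and $\eps(1/2,\eta,\psi_\beta)$. So we may assume $\ord\beta=k+s$ with $s\in\{0,1\}$. Write $y$ as $\varpi^i$ times a primitive vector and use $K$-invariance:
\[
I_k^{(N)}=q^{kN/2}(1-q^{-N})\sum_{i\ge0}q^{-iN}\int_F\psi_\beta(\varpi_F^ia)\,d\nu_s(a).
\]
We have $\psi(x)=\psi_F\bigl((x-\bar x)/(\varpi-\bar\varpi)\bigr)$ for a character $\psi_F$ of conductor $\cO_F$. Hence $\psi_\beta$ has conductor $\fp_F^{d+m}$, where
\[
m=(k+s-d-\ell)/2=\lceil(k-d-\ell)/2\rceil.
\]
If $\ell=\infty$, then $\psi_\beta$ is trivial and $m=-\infty$.

For even $N$, Lemma~\ref{lem:push} shows that the integral is $H_N\one_{i\ge m}$. Thus $I_k^{(N)}=H_Nq^{nk-N\max\{0,m\}}$. This gives $Z^0$ in (2), with the same scalar as before.

For odd $N$, the integral is a Gauss sum. It vanishes unless $s=0$ and $i=m$, and then equals $H_{N-1}q^{-d/2}\eps(1/2,\eta,\psi_\beta)$. Thus
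\[
I_k^{(N)}=(1-q^{-N})H_{N-1}\,\eps(1/2,\eta,\psi_\beta)\,q^{(N(d+\ell)-d)/2}
\]
for $k\in d+\ell+2\Z_{\ge0}$, and $I_k^{(N)}=0$ otherwise. Since $D_N(T)=(1-T^2)^{n+1}$, this gives $Z^1$ in (3), again with the same scalar. \qed

\section{Transfers at Non-Central Elements}\label{sec:noncentral}

\subsection{Global Test Functions}
We return to the global setting, and write $[T^k]$ for the coefficient of $T^k$. For $j\in\{0,1\}$, define $f^j_{v,k}$ on $G(F_v)$ as follows.
\begin{itemize}
\item If $v$ is ramified, it is the transfer of $[T^k]\,D_r(T)\sum_i\tilde f_i^{(r)}T^i$, where $r\equiv j\bmod2$.
\item If $v$ is inert, it is $(-1)^{k(N-j)}$ times the same function with $r=N$.
\item If $v$ splits, identify $G(F_v)=\GL_N(F_v)$ using a place $v'\mid v$. Then $f^j_{v,k}=[T^k]\,(1-T)^{N+1}\sum_if_iT^i$, where
\[
f_i(g)=\chi_{v'}(\det g)\,\one_K(g)\,\#\{y\in(\cO_{F_v}/\fp_v^i)^N:yg=y\}.
\]
The last factor is the character of $\mathcal S_i$.
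\end{itemize}
By Proposition~\ref{prop:trace}, \eqref{eq:unrameps} and \eqref{eq:reeder}, whenever $\pi_\phi$ is generic we have
\begin{equation}\label{eq:detect}
\tr_\phi f^j_{v,k}=\eps(\pi_\phi)^j\,\one_{c(\pi_\phi)=k}.
\end{equation}
Put $f^j_{N,\fn}=\prod_{v\nmid\infty}f^j_{v,k_v}$. We use $r=N-1$ only at the finitely many ramified places, so its estimates need not be uniform in $v$.

\subsection{Orbital Integral Bounds}

\begin{prop}\label{prop:orb}
Let $\gamma\in G(F)$ be semisimple. Then $\SOI_\gamma(f^j_{N,\fn})=0$ unless $\gamma$ has integral characteristic polynomial. Moreover,
\[
\SOI_\gamma(f^j_{N,\fn})\ll_\gamma\begin{cases}|\fn|^{N/2+\delta}&\gamma=1,\\ |\fn|^{(N-1)/2+\delta}&\gamma\ne1.\end{cases}
\]
\end{prop}

\begin{proof}
On the support of $\tilde f_k^{(r)}$ we have $h\theta(h)\in K$, which gives the first claim. The case $\gamma=1$ follows from Theorem~\ref{thm:mass}. Otherwise, fix an eigenvalue $\zeta\ne1$ of $\gamma$. We bound the local building blocks on the orbits in (T2). Write $\|\cdot\|$ for the maximum norm on matrices.

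\smallskip\noindent\underline{The functions $\tilde f^{(N)}_k$.} Let $h\in\varpi^{-k}K$. Expanding the square and integrating out one variable gives
\begin{align*}
\Bigl|\int_{\cO^N}\psi(-yhy^*)\,dy\Bigr|^2&\le\vol\{y\in\cO^N:y(h-h^*)\in\cO^N\}\\
&=\vol\{y\in\cO^N:y(h\theta(h)-1)\in\fp^k\cO^N\}.
\end{align*}
Since $\|h\theta(h)-1\|\ge|\zeta-1|$, this is at most $Q^{-k}|\zeta-1|^{-1}$. Hence
\[
|\tilde f_k^{(N)}(h)|\le|\zeta-1|^{-1/2}Q^{k(N-1)/2}\one_{\varpi^{-k}K}(h).
\]
The same count gives $|f_k|\le|\zeta-1|^{-1}q^{k(N-1)}\one_K$ at split places.

Scaling by $F_v^\times$ shows that the sum of the orbital integrals of $\one_{\varpi^{-k}K}$ over the classes in (T2) depends only on the parity of $k$. At inert places it does not depend on $k$ at all. It equals $1$ for almost all $v$, as does its analogue at split places. Indeed, by Lang's theorem and Hensel's lemma, the relevant points of $K$ then form one $K$-orbit with hyperspecial stabilizer; compare \cite[\S7]{Kot86}.

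\smallskip\noindent\underline{The functions $\tilde f^{(N-1)}_k$.} Here $v$ is a fixed ramified place, and we may assume $k\ge2$. Put $m=\lfloor k/2\rfloor$. Twisted conjugation by $\diag(\varpi^m,\dots,\varpi^m,1)$ moves the set \eqref{eq:support} to the set $Y_k$ defined by
\[
a\in\varpi^{2m-k}\GL_{N-1}(\cO),\qquad b,b'\equiv0\bmod\fp^m,\qquad u\in1+\fp^k.
\]
So $\tilde f_k^{(N-1)}$ has the same twisted orbital integrals as
\[
f'(h)=\vol(K_1(k))^{-1}\vol\{g\in K:ghg^*\in Y_k\}.
\]
Since $Y_k\subseteq Y_2\cup Y_3$, the support of $f'$ lies in a compact set independent of $k$. For $h$ in this set with norm $\gamma$, we have $\|h-h^*\|\gg_\gamma1$.

Let $y$ be the last row of $g$. The condition $ghg^*\in Y_k$ imposes three constraints.
\begin{itemize}
\item Comparing the last row and column gives $y(h-h^*)\equiv0\bmod\fp^m$. These $y$ have volume $\ll_\gamma Q^{-m}$.
\item The set of such $y$ is stable under scaling by $\cO^\times$. On each scaling orbit, $yhy^*\in1+\fp^k$ confines the norm of the scalar to a coset of $1+\fp_F^{\lceil k/2\rceil}$. This is a proportion $\ll Q^{-k/2}$.
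\item Given $y$, each other row $y'$ satisfies $y'hy^*\in\fp^m$. Since $\|hy^*\|\gg1$, these rows together have volume $\ll Q^{-m(N-1)}$.
\end{itemize}
Therefore $f'(h)\ll_\gamma Q^{kN-mN-k/2}\ll Q^{k(N-1)/2}$.

\smallskip
Passing from the building blocks to $f^j_{v,k}$ costs at most a factor $2^{N+1}$ for each $v\mid\fn$. Multiplying over all $v$ proves the bound.
\end{proof}

\subsection{Constant Terms}

\begin{prop}\label{prop:levi}
Let $M=(\Res_{E/F}\GL_1)^a\times U_{N-2a}$ with $a\ge1$, and let $\gamma=(z_1,\dots,z_a,\gamma')\in M(F)$ be semisimple. The constant term of $f^j_{N,\fn}$ satisfies
\[
\SOI^M_\gamma\bigl((f^j_{N,\fn})_M\bigr)\ll_\gamma|\fn|^{(N-1)/2+\delta}.
\]
The left side vanishes unless all $z_i\in\cO_E^\times$ and $\gamma'$ has integral characteristic polynomial.
\end{prop}

\begin{proof}
For a tempered local parameter $\phi$ coming from $M$, the parameter of $\pi_\phi$ has the form $\bigoplus_i(\xi_i\oplus\bar\xi_i^{-1})\oplus\rho$. Its root number is that of $\rho$, and its conductor is the product of those of the summands.

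Let $u_\fa$ be $\chi$ times the sum of the characters of $\widehat\cO_E^\times$ with conductor $\fa$, extended by zero. By \eqref{eq:detect} and (T4), the constant term has the same stable orbital integrals as
\[
\sum_{\fa_1\bar\fa_1\cdots\fa_a\bar\fa_a\fn'=\fn}u_{\fa_1}\otimes\dots\otimes u_{\fa_a}\otimes f^j_{N-2a,\fn'},
\]
where $f^j_{0,\fn'}=\one_{\fn'=1}$. There are $O(|\fn|^\delta)$ terms, and $|u_\fa|\le|\fa\bar\fa|^{1/2}$. Now apply Proposition~\ref{prop:orb} and note that $\max\{1,N-2a\}\le N-1$.
\end{proof}

\section{Asymptotics for the Cuspidal Spectrum}\label{sec:asymp}

From now on $N\ge2$.

\subsection{The Main Term}
Fix a non-trivial character $\Psi$ of $\A_E/(E+\A_F)$. Our local characters are $\psi_v=\Psi_v(a_v\,\cdot)$ for a finite idele $a$ of $F$. For $\pi\in\AR_N(\lb,\fn)$ we then have
\begin{equation}\label{eq:globaleps}
\eps(1/2,\pi)=\eps_\infty(\lb)\prod_{v\nmid\infty}\eps(\pi_v),\qquad
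\eps_\infty(\lb):=\eta(a)^N\prod_{v\mid\infty}\prod_i\eps\bigl(1/2,(z/\bar z)^{\lb_{v,i}},\Psi_v\bigr).
\end{equation}
Here $\eps_\infty(\lb)=\pm1$.

\begin{dfn}\label{def:M}
For each $\gamma\in\Xi$, choose $\beta_\gamma\in E^\times$ with $\beta_\gamma/\bar\beta_\gamma=\gamma$. Put
\[
M_j(\lb,\fn)=\sum_{\gamma\in\Xi}\om_\lb(\beta_\gamma)\prod_{v\nmid\infty}[T^{k_v}]Z_v^j(T,\beta_\gamma),\qquad
B(\lb,\fn)=\eps_\infty(\lb)\frac{M_1(\lb,\fn)}{M_0(\lb,\fn)},
\]
with $B=0$ if $M_0=0$. The choice of $\beta_\gamma$ does not matter, since $\eta$ is trivial on $F^\times$.
\end{dfn}

Consider tuples $(\pi_v)\in\prod_{v\nmid\infty}\mathcal T_v$ of conductor $\fn$. Each defines a character $\gamma\mapsto\om_\lb(\beta_\gamma)\prod_v\om_{\pi_v}(\beta_\gamma)$ of $\Xi$. Let $X(\lb,\fn)$ be the set of tuples for which this character is trivial. By orthogonality,
\begin{equation}\label{eq:Mint}
M_j(\lb,\fn)=|\Xi|\int_{X(\lb,\fn)}\prod_{v\nmid\infty}\eps(\pi_v)^j\,d\mu_v(\pi_v).
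\end{equation}
In particular $|M_1|\le M_0$.

\begin{lem}\label{lem:alt}
Let $b_k\ge0$, with $b_k=0$ for $k<0$ and $b_k\ge mb_{k-s}$ for all $k$. Then
\[
b_k-mb_{k-s}\le[T^k]\,(1-T^s)^m\sum_ib_iT^i\le b_k.
\]
\end{lem}

\begin{proof}
The coefficient is an alternating sum of the terms $\binom mib_{k-si}$, which are non-increasing in $i$.
\end{proof}

\begin{lem}\label{lem:size}
\begin{enumerate}
\item The terms of $M_j$ with $\gamma\ne1$ are $O(|\fn|^\delta)$.
\item If $M_0(\lb,\fn)\ne0$, then $M_0(\lb,\fn)\asymp|\fn|^{N/2}$.
\item If $\AR_N(\lb,\fn)$ is non-empty, then $M_0(\lb,\fn)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\gamma\ne1$, every $\ell_v(\gamma)$ is finite and almost all are $0$. By Theorem~\ref{thm:mass}, the $Z^j_v(T,\beta_\gamma)$ are polynomials with uniformly bounded coefficients, and almost all have constant term $1$.

(2) At a ramified place, put $k_0=0$ for even $N$ and $k_0=2d-1$ for odd $N$. If $k_v<k_0$ at some such place, then $M_0=0$. So assume otherwise, and consider the term $\gamma=1$.

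At an unramified place, $Z^0(T,1)=\prod_{i=0}^N(1-\sigma^iT)/(1-q^NT)$. Hence
\[
\bigl|q^{-Nk}[T^k]Z^0(T,1)-1\bigr|\le(1+q^{-N})^{N+1}-1\le61/64,
\]
and the middle quantity is summable over places. At a ramified place, let $a_k=q^{\lfloor Nk/2\rfloor}\one_{k\ge k_0}$ and $b_k=a_k-a_{k-1}$. Then $a_k/2\le b_k\le a_k$ and $nb_{k-2}\le a_k/4$. By Lemma~\ref{lem:alt}, $[T^k]Z^0(T,1)$ lies between $a_k/4$ and $a_k$.

So the term $\gamma=1$ is $\asymp|\fn|^{N/2}$. With (1), this proves the claim for large $|\fn|$. For each of the finitely many other $\fn$, the number $M_0$ takes finitely many values as $\lb$ varies.

(3) A member of the family is everywhere tempered \cite{Car12}, so it gives a point of $X(\lb,\fn)$. The conductor and the values $\om_{\pi_v}(\beta_\gamma)$ are locally constant on $\mathcal T_v$, and $\mu_v$ has full support. At almost all places the whole unramified spectrum, of mass $1$, is allowed. So $X(\lb,\fn)$ has positive measure.
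\end{proof}

\subsection{The Stable Trace Formula}
We use the stable trace formula of $G$. The archimedean test function is the average of the pseudo-coefficients of the discrete series packet determined by $\lb$. For any test function $f$ on $G(\A^\infty)$, the formula reads
\begin{equation}\label{eq:STF}
\sum_\phi a_\phi\tr_\phi(f)=\sum_M\sum_\gamma b_M(\gamma)\,\Phi_M(\gamma,\lb)\,\SOI_\gamma^M(f_M).
\end{equation}

The left side is the stable multiplicity formula \cite[Thm.~5.1.2]{Mok15}, with archimedean factors computed by \cite{AMR18}; compare \cite[\S4]{Tai17} and \cite[\S6.1]{DGG24}. It runs over the discrete parameters $\phi$ for which $\pi_\phi=\boxplus_i\tau_i[m_i]$ has infinitesimal character $\lb$. The $\tau_i$ are conjugate self-dual and cuspidal. We have $a_\phi=1$ if $\pi_\phi$ is cuspidal, and $a_\phi=O(1)$ always. By Clozel's purity lemma \cite[Lem.~4.9]{Clo90}, each $\tau_i$ is tempered at infinity.

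The right side is the stable form \cite{Pen19} of Arthur's expansion \cite{Art89}. It has the following properties.
\begin{itemize}
\item $M$ is either $G$ or, only when $F=\Q$, one of the groups in Proposition~\ref{prop:levi}.
\item $\gamma$ runs over the semisimple stable classes of $M(F)$ that are elliptic at infinity, and $b_M(\gamma)$ is independent of $\lb$ and $f$.
\item $\Phi_G(\gamma,\lb)$ is the trace of $\gamma^{-1}$ on the algebraic representation attached to $\lb$. For $M\neq G$ and fixed $\gamma$, the value $\Phi_M(\gamma,\lb)$ is a combination with bounded coefficients of such traces for $M$, attached to the Weyl conjugates of $\lb$ \cite[\S5]{GKM97}.
\item For $M=G$ and central $\gamma$, the term is $\kappa\dim\lb\cdot\om(\gamma)^{-1}f(\gamma)$. Here $\om$ is the central character of the archimedean packet, and $\kappa>0$ depends only on $E$ and $N$.
\end{itemize}

We also need an elementary estimate. Suppose each $\lb_v$ is partitioned into at least two blocks $\lb_v^{(i)}$. Every difference across blocks is at least $1$, and some such difference is at least $(\lb_{v,1}-\lb_{v,N})/2$. Hence
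\begin{equation}\label{eq:dim}
\prod_{v,i}\dim\lb_v^{(i)}\ll\|\lb\|^{-1}\dim\lb.
\end{equation}

\subsection{Inductive Result}

\begin{thm}\label{thm:asymp}
For $N\ge2$ and $j\in\{0,1\}$, uniformly in $\lb$ and $\fn$,
\[
\frac1{\dim\lb}\sum_{\pi\in\AR_N(\lb,\fn)}\eps(1/2,\pi)^j=\kappa\,\eps_\infty(\lb)^jM_j(\lb,\fn)+O\bigl(\|\lb\|^{-1}|\fn|^{(N-1)/2+\delta}\bigr).
\]
\end{thm}

\begin{proof}
We induct on $N$. By Lemma~\ref{lem:size}, we may assume that
\begin{equation}\label{eq:upper}
|\AR_{N'}(\lb',\fn')|\ll\dim\lb'\cdot|\fn'|^{N'/2+\delta}\qquad(N'<N).
\end{equation}
For $N'=1$ this holds directly. The ratio of two members of a family is a ray class character modulo $\fn'$ that is trivial on $\A_F^\times$, and there are $O(|\fn'|^{1/2+\delta})$ of these.

Take $f=f^j_{N,\fn}$ in \eqref{eq:STF}. By \eqref{eq:detect} and \eqref{eq:globaleps}, the cuspidal parameters contribute $\eps_\infty(\lb)^j\sum_\pi\eps(1/2,\pi)^j$.

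\smallskip\noindent\underline{Central terms.} By Propositions~\ref{prop:orb} and~\ref{prop:levi} and Kronecker's theorem, the eigenvalues of every contributing $\gamma$ are roots of unity. So the pairs $(M,\gamma)$ lie in a finite set independent of $\lb$ and $\fn$, and the central elements of $G$ that contribute lie in $\Xi$. By (T3) and \eqref{eq:detect},
\[
f^j_{v,k}(\gamma^{-1})=\chi_v(\beta_\gamma)^{-N}[T^k]Z^j_v(T,\beta_\gamma).
\]
The factors $\chi_v(\beta_\gamma)$ cancel in the product over all places, including infinity. So the central terms add up to $\kappa M_j(\lb,\fn)\dim\lb$.

\smallskip\noindent\underline{Other geometric terms.} For these, $\Phi_M(\gamma,\lb)$ is bounded by a constant times a sum of boundedly many products as in \eqref{eq:dim}. For $M\ne G$, bound traces by dimensions. For $M=G$, use the Weyl character formula at the possibly singular element $\gamma$ \cite[Prop.~1.9]{CC09}; the blocks correspond to its eigenspaces. Propositions~\ref{prop:orb} and~\ref{prop:levi} now put these terms in the error.

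\smallskip\noindent\underline{Non-cuspidal parameters.} Let $\pi_\phi=\boxplus_i\tau_i[m_i]$, where $\tau_i$ has rank $N_i<N$ and conductor $\fn_i$. Locally, $\pi_\phi$ is a subquotient of a representation induced from unramified twists of the $\tau_i$, each taken $m_i$ times. The restriction to $K$ of that representation does not depend on the twists. For twists in general position it is irreducible and generic, so \eqref{eq:reeder} bounds the $K_1(k)$-invariants of $\pi_\phi$.

Formula \eqref{eq:VJ} does not use genericity, and $J_k$ is unitary. So every building block of level $k$, at a split or non-split place, has trace at most $\dim V_k\le(k+1)^N$ in absolute value. Thus $\tr_\phi f\ll|\fn|^\delta$, and $\tr_\phi f=0$ unless $\prod_i\fn_i$ divides $\fn$.

Twist each conjugate orthogonal $\tau_i$ by a fixed Hecke character extending $\eta$. It becomes conjugate symplectic, with conductor dividing a fixed multiple of $\fn_i$. The weights of the $\tau_i$ are translates of disjoint proper subsets of each $\lb_v$, and there are $O(1)$ possibilities for them. By \eqref{eq:upper} and \eqref{eq:dim}, the number of contributing $\phi$ is therefore
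\[
\ll\frac{\dim\lb}{\|\lb\|}\sum_{\prod_i\fn_i\mid\fn}\ \prod_i|\fn_i|^{(N-1)/2+\delta}\ll\frac{\dim\lb}{\|\lb\|}\,|\fn|^{(N-1)/2+2\delta}.\qedhere
\]
\end{proof}

\section{Final Result}\label{sec:final}

\subsection{The Average Root Number}

\begin{thm}\label{thm:avg}
The average root number of a non-empty family $\AR_N(\lb,\fn)$ is $B(\lb,\fn)+O(\|\lb\|^{-1}|\fn|^{-1/2+\delta})$. If there is no ramified place, the root number is constant on the family.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:size}, $M_0\asymp|\fn|^{N/2}$. If $\|\lb\|^{-1}|\fn|^{-1/2+\delta}$ is small enough, divide the two cases of Theorem~\ref{thm:asymp}. Otherwise the estimate is trivial, since $|B|\le1$. The last claim follows from \eqref{eq:unrameps} and \eqref{eq:globaleps}.
\end{proof}

\subsection{Even Rank}

\begin{thm}\label{thm:even}
Let $N$ be even. Then $M_1(\lb,\fn)=0$ unless $k_v\in\{0,2,\dots,N\}$ for all ramified $v$. In that case,
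\[
M_1(\lb,\fn)=M_0(\lb,\fn_\ur)\prod_{v\text{ inert}}(-1)^{k_v}\prod_{v\text{ ramified}}(-1)^{k_v/2}\binom{N/2}{k_v/2}.
\]
Suppose that $N\ge4$, or that no split prime of norm $2$ divides $\fn$. Then $M_0(\lb,\fn_\ur)\ne0$ if and only if $\om^1_\lb$ is trivial on $\{\gamma\in\Xi:\gamma\equiv1\bmod\fn_\ur\}$.
\end{thm}

\begin{proof}
The formula follows from Theorem~\ref{thm:mass}. Indeed, at a ramified place, $Z^1(T,\beta)$ is independent of $\beta$ and $Z^0(0,\beta)=1$.

At an unramified place, let $U_v$ be the group of norm-one units. Its congruence subgroups $U_v(k)$ have index $q^{k-1}(q-\sigma)$ for $k\ge1$. On units, each $\om_{\pi_v}$ factors through $\beta\mapsto\beta/\bar\beta\in U_v$. Fix a character of $U_v$ of conductor $l$, and apply Fourier inversion to Theorem~\ref{thm:mass}(1). The representations with this central character and conductor $k$ have mass
\[
[T^k]\prod_{i=0}^{N-1}(1-\sigma^iT)\sum_{i\ge l}b_iT^i,\qquad b_0=1,\quad b_i=q^{(N-1)(i-1)}\frac{q^N-1}{q-\sigma}\quad(i\ge1).
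\]
This vanishes for $k<l$. We claim that it is positive for $k\ge l$. At an inert place, the product is $(1-T^2)^{N/2}$ and $b_{i+2}/b_i\ge q^{N-1}>N/2$. At a split place, the product is $(1-T)^N$ and $b_{i+1}/b_i\ge q^{N-1}$, which exceeds $N$ unless $N=q=2$. So the claim follows from Lemma~\ref{lem:alt}.

Thus the central characters occurring at conductor $\fn_\ur$ are exactly the characters of $\prod_vU_v/U_v(k_v)$, the ramified places contributing trivially. By \eqref{eq:Mint}, $M_0(\lb,\fn_\ur)>0$ if and only if $\om^1_\lb$ is trivial on the kernel of the map from $\Xi$ to this group.
\end{proof}

\begin{note}
At a split place with $N=q=2$, the displayed mass is positive for all $k\ge l$ except $k=l+1\ge2$. With this change, \eqref{eq:Mint} decides the remaining case in the same way.
\end{note}

\subsection{Odd Rank}

\begin{thm}\label{thm:odd}
Let $N\ge3$ be odd, and assume there is a ramified place. Then $B(\lb,\fn)\ll|\fn|^{-N/2+\delta}$. The term of $M_1(\lb,\fn)$ indexed by $\gamma$ is non-zero if and only if $\gamma\neq1$ satisfies the two conditions of Theorem~\ref{thm:main}(2). If there is such a $\gamma$, then $B(\lb,\fn)\ne0$ for at least one of any $|\Xi|$ consecutive values of an entry $\lb_{v,1}$. If there is exactly one, then $B(\lb,\fn)\ne0$ for all $\lb$.
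\end{thm}

\begin{proof}
By Theorem~\ref{thm:mass}(3), the term $\gamma=1$ vanishes, so the bound follows from Lemma~\ref{lem:size}. Let $\gamma\ne1$. The condition at ramified places can be read off from the same formula.

At an unramified place, write $\prod_{i<N}(1-\sigma^iT)=\sum_ip_iT^i$. Then $0<|p_{i+1}|\le N|p_i|$ for $0\le i<N$. We have $[T^k]Z^0=\pm\sum_{i\le\ell}p_{k-i}u_i$, where $u_0=1$ and $u_{i+1}/u_i\ge2^N-1>2N$. This vanishes if $k>N+\ell$. If $k\le N+\ell$, the term $i=\min\{k,\ell\}$ is non-zero, and each step down in $i$ more than halves the absolute value. So the coefficient is non-zero.

Finally, increasing $\lb_{v,1}$ by $1$ multiplies $\om_\lb(\beta_\gamma)$ by the image of $\gamma$ in $E_v=\C$. This character generates the dual of $\Xi$. The remaining claims follow from Fourier inversion on $\Xi$ and $|M_1|\le M_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

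\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:seq}]
Since $\dim\lb\le\|\lb\|^{N^2}$, Theorem~\ref{thm:asymp} forces $\|\lb\|\,|\fn|\to\infty$. So equidistribution is equivalent to $B(\lb,\fn)\to0$. For odd $N$, apply the bound in Theorem~\ref{thm:odd}. For even $N$, suppose $B\ne0$. Then $|\fn|\ll|\fn_\ur|$ by Theorem~\ref{thm:even}, and Lemma~\ref{lem:size} gives $|B|\ge M_0(\lb,\fn_\ur)/M_0(\lb,\fn)\gg1$.
\end{proof}

We finish by checking the examples of \S\ref{sec:examples}. There $\Xi=\{\pm1\}$, and the only ramified place has $q=7$, $d=1$ and $\ell(-1)=0$.

For $N=3$, only $\gamma=1$ contributes to $M_0$, and only $\gamma=-1$ contributes to $M_1$. We get $M_0=q$ at $k=1$ and $M_0=q^4-q^3-q$ at $k=3$. In both cases $|M_1|=q$.

For $N=2n$ and $k=2$, put $t=\om_\lb^1(-1)$. Theorem~\ref{thm:mass}(2) gives
\[
M_0=(q^N-q^n-n)+t(1-q^n-n),\qquad M_1=-n(1+t).
\]
This is \eqref{eq:example}. In particular, for $t=-1$ we have $M_0=7^N-1>0$ and $M_1=0$.

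\end{document}
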